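# Systems of backward SDEs with rough drivers: the exact condition for global solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl and Friz proved that scalar BSDEs driven by a geometric rough path are globally well posed. For systems, the required a priori bound has remained open. We show that it is false in general, and we characterize the rough paths for which every system is globally well posed. Almost every Brownian path has this property. For almost every fractional Brownian path with Hurst index below 1/2, an explicit system of two equations blows up. For the associated heat systems the threshold is different: solutions are global if the Hölder exponent of the driver exceeds 1/4, and can blow up below 1/4.

## 1. Introduction

We study the $\mathbb R^k$-valued equation

$$Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr+\int_t^T H(X_r,Y_r)\,d\boldsymbol\zeta_r-\int_t^T Z_r\,dW_r. \tag{1}$$

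Here $W$ is a Brownian motion with its augmented filtration. The driver $\boldsymbol\zeta$ is a deterministic geometric $p$-rough path over $\zeta:[0,T]\to\mathbb R^d$, that is, a $p$-variation limit of lifted Lipschitz paths. Throughout:

- $\xi\in L^\infty(\mathcal F_T)$;
- $f$ is predictable and uniformly Lipschitz in $(y,z)$, and $f(\cdot,0,0)$ is bounded;
- $dX=b\,dt+\sigma\,dW$ in $\mathbb R^\nu$, with $b,\sigma$ bounded and predictable;
- $H\in C_b^\infty(\mathbb R^\nu\times\mathbb R^k;\mathbb R^{k\times d})$.

Solutions are defined in Section 2 and always have bounded $Y$.

### Previous results

Diehl and Friz [DF] proved global well-posedness for $k=1$ and every $p$, using comparison. For systems, it is known in the Young regime $p<2$, by Diehl and Zhang [DZ]; see [BS] for jumps. For $2\le p<3$, Liang and Tang [LT] treat small data, diagonal $H$, and linear $H$.

Friz, Song, Zhang and Zhang [FSZZ] recently gave an intrinsic theory for $2<p<3$. For systems it is conditional on an a priori $L^\infty$ bound for $Y$. They call the verification of this bound "the only open point in the multidimensional theory".

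For the associated rough heat equations, Deya, Gubinelli and Tindel [DGT] obtain global solutions for Hölder exponent $\alpha>1/2$ and local solutions for $\alpha>1/3$. The global results of Hesse and Neamţu [HN] require bounded derivatives on a scale of function spaces, which a composition operator $u\mapsto H(u)$ generally lacks. For scalar equations, Esquivel and Schwarzfischer [ES] obtain a priori bounds in the full subcritical regime, again by comparison.

### Results

**Definition.** A continuous path $\eta:[0,T]\to\mathbb R^D$ has a *cascade* if there are $c>0$ and times $t_1>s_1\ge t_2>s_2\ge\cdots$ such that

$$|\eta_{t_n}-\eta_{s_n}|\ge c/\sqrt n\qquad\text{for all }n\ge1.$$

We say that the cascade ends at $\tau=\lim t_n$.

Let $S_t=(\boldsymbol\zeta^1_{0,t},\dots,\boldsymbol\zeta^{\lfloor p\rfloor}_{0,t})$ be the path of iterated integrals. We view it in Euclidean space $\mathbb R^D$, where $D=d+\dots+d^{\lfloor p\rfloor}$.

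**Theorem A.** Let $\boldsymbol\zeta$ be a geometric $p$-rough path, $p\ge1$.

1. Suppose $S$ has no cascade. Then (1) has a unique solution on $[0,T]$, for every $k$ and all data. If $\boldsymbol\zeta^n\to\boldsymbol\zeta$ in $p$-variation and $\xi^n\to\xi$ in $L^\infty$, the corresponding solutions exist for large $n$ and converge in $\mathcal S^\infty\times\mathrm{BMO}$.
2. Suppose $S$ has a cascade ending at $\tau$. Then there are $k$, $H=H(y)$, and $\xi$ taking at most three values, such that (1) with $f=0$ blows up at $\tau$. Precisely, it has a unique solution on $[s,T]$ for each $s>\tau$, and there are deterministic times $T_j\downarrow\tau$ with
$$|Y_{T_j}|\ge2^j\quad\text{a.s., for all large }j.$$
For any Lipschitz paths converging to $\boldsymbol\zeta$ in $p$-variation, the classical solutions satisfy $\operatorname{ess\,inf}_\omega\sup_t|Y^n_t|\to\infty$.
3. If $p\le4$, then $S$ has a cascade if and only if $\zeta$ has one, and one can take $k=2$ in part 2.

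In the next statement, random drivers live on a separate probability space and their sample path is frozen.

**Corollary B.**

1. Almost every path of a continuous semimartingale, with its Stratonovich lift, satisfies the conclusion of Theorem A(1). The null set does not depend on the data.
2. Fix $\tau\in[0,T)$. For almost every path $\zeta$ of a scalar fractional Brownian motion with Hurst index below $1/2$, the system
$$dY^1=2\sin(Y^2)\,d\zeta+Z^1dW,\qquad dY^2=-\sin(Y^1)\,d\zeta+Z^2dW \tag{2}$$
blows up at $\tau$ for some terminal value, depending on $\zeta$, that takes at most three values.
3. System (2) also blows up, at $\tau=0$, for a path that is $\alpha$-Hölder for all $\alpha<1/2$ and piecewise linear on every $[s,T]$, $s>0$.

Thus the bound sought in [FSZZ] fails for every $p>2$, although it holds for Brownian paths. In part 3 the equation is classical on each $[s,T]$, so the failure does not depend on how the rough equation is interpreted.

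The basic nondegenerate Markovian case of (1) corresponds, after time reversal, to the system

$$du=\big(\Delta u+F(x,u,Du)\big)\,dt+H(x,u)\,d\zeta,\qquad u(0)=g,\qquad x\in\mathbb R^\nu. \tag{3}$$

Assume that $g\in C_b^2$, that $F$ is continuous and uniformly Lipschitz in $(u,Du)$, and that $F(\cdot,0,0)$ is bounded. Write

$$\|\boldsymbol\zeta\|_\alpha=\max_{j\le1/\alpha}\ \sup_{s<t}\ |\boldsymbol\zeta^j_{s,t}|^{1/j}/|t-s|^{\alpha}.$$

**Theorem C.**

1. Let $\alpha>1/4$. For Lipschitz $\zeta$ with $\|\boldsymbol\zeta\|_\alpha\le B$, the mild solution of (3) satisfies
$$\sup_{t\le T}\|u(t)\|_{C^1}\le C(\alpha,B,T,F,H)\,(1+\|g\|_{C^2}).$$
If such paths converge in $p$-variation to a rough path, the solutions converge uniformly on $[0,T]\times\mathbb R^\nu$. The limit depends only on that rough path, and the associated rough BSDE is globally solvable.
2. Let $\alpha<1/4$. There is a system (3) with $\nu=1$, $k=4$, $d=2$, $F=0$ and smooth periodic $g$, and a geometric rough path with $\|\boldsymbol\zeta\|_\alpha<\infty$, such that $\limsup_{t\uparrow T_*}\|u(t)\|_\infty=\infty$ for some $T_*<T$. The driver is Lipschitz on $[0,t]$ for every $t<T_*$.

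Every $\alpha$-Hölder geometric rough path has approximations as in part 1 [FV, Ch. 8]. So part 1 covers fractional Brownian motion with any Hurst index above $1/4$. We do not settle $\alpha=1/4$, and we do not optimize the regularity of $H$.

The rate $1/\sqrt n$ has a geometric origin. A ball of radius $R$ stays convex under flow increments much smaller than $1/R$. Larger increments dent it, and conditional expectation can fill in the dents. This suggests the recursion $R_{n+1}\approx R_n+1/R_n$, whose solution grows like $\sqrt n$.

## 2. Local theory

This section adapts known tools: the Doss–Sussmann transformation as used in [DF, LT], and Tevzadze's BMO contraction [T].

### The flow

Let $\phi_{s,t}(x,y)$ solve $\phi_{s,t}=y+\int_s^tH(x,\phi_{r,t})\,d\boldsymbol\zeta_r$. Let $\omega(s,t)=\|\boldsymbol\zeta\|^p_{p\text{-var};[s,t]}$, a continuous superadditive function. We use the following facts [FV, Chs. 10–11].

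- The maps $\phi_{s,t}(x,\cdot)$ are smooth diffeomorphisms, and $\phi_{s,u}=\phi_{s,t}\circ\phi_{t,u}$.
- $\phi_{s,t}-y$ is bounded in every $C_b^j$, uniformly in $s,t$. The same holds for the inverse flow.
- If $\boldsymbol\zeta^n\to\boldsymbol\zeta$, then $\sup_{s,t}\|\phi^n_{s,t}-\phi_{s,t}\|_{C^3}\to0$.

We also need

$$\|\phi_{s,t}-y\|_{C^3}\le C\big(|S_t-S_s|+\omega(s,t)\big). \tag{4}$$

To see this, note that $\phi-y$ and its derivatives up to order three jointly solve a rough differential equation. They stay in a bounded set independent of $(x,y)$, on which the coefficients have uniformly bounded derivatives. By the Euler estimate [FV, Cor. 10.15], their increment is a linear combination of the $\boldsymbol\zeta^j_{s,t}$, $j\le\lfloor p\rfloor$, with bounded coefficients, plus $O(\omega(s,t))$. Chen's relation gives $|\boldsymbol\zeta^j_{s,t}|\le C|S_t-S_s|$, and (4) follows.

Put

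$$\varepsilon(s,t)=\sup_{s\le r\le t}\|\phi_{r,t}-y\|_{C^3}.$$

By (4) and the flow property, this is continuous in $s$ and tends to zero uniformly as $t-s\to0$.

### Solutions

Let $Y$ be bounded, continuous and adapted, and let $Z$ be predictable and square integrable. Define $(\tilde Y,\tilde Z)$ on $[s,t]$ by

$$Y_r=\phi_{r,t}(X_r,\tilde Y_r),\qquad Z_r=\partial_y\phi\,\tilde Z_r+\partial_x\phi\,\sigma_r.$$

We call $(Y,Z)$ a *solution on $[s,t]$* if $d\tilde Y=-\tilde f(r,\tilde Y,\tilde Z)\,dr+\tilde Z\,dW$, where

$$\tilde f(r,y,z)=(\partial_y\phi)^{-1}\Big\{f(r,\phi,\partial_y\phi\,z+\partial_x\phi\,\sigma_r)+\partial_x\phi\,b_r+\tfrac12\sum_lD^2\phi\,(\sigma_r^l,z^l)^{\otimes2}\Big\}.$$

Here $\phi=\phi_{r,t}(X_r,y)$, and $l$ indexes columns.

Equivalently, the Itô differential of $\phi_{r,t}(X_r,\tilde Y_r)$, computed with the time index of $\phi$ frozen, is $-f\,dr+Z\,dW$. By the flow property and the chain rule, the base point $t$ can be replaced by any later time. Hence solutions can be restricted and concatenated. They can also be pasted over a finite $\mathcal F_s$-measurable partition. For Lipschitz $\zeta$, Itô's formula shows that this is the classical notion of solution, as in [DF].

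If $\varepsilon=\varepsilon(s,t)\le1/2$, the formula for $\tilde f$ gives

$$\begin{aligned}
|\tilde f(y,z)|&\le K_0(1+|y|+|z|+\varepsilon|z|^2),\\
|\tilde f(y,z)-\tilde f(y',z')|&\le K_0(1+|y|+|y'|+\varepsilon|z|^2+\varepsilon|z'|^2)|y-y'|\\
&\quad+K_0(1+\varepsilon|z|+\varepsilon|z'|)|z-z'|.
\end{aligned} \tag{5}$$

The constant $K_0\ge1$ depends only on the dimensions and the bounds for $f,b,\sigma$.

Write $\mathbb E_r$ for conditional expectation given $\mathcal F_r$. Put $\langle y\rangle=(1+|y|^2)^{1/2}$, $\rho_r=\|\langle Y_r\rangle\|_\infty$ and $\kappa=1/(8K_0)$.

**Lemma 1.** There is $K=K(K_0)$ with the following property. If a solution on $[s,t]$ satisfies $\varepsilon(s,t)(1+\sup_{[s,t]}\rho)\le\kappa$, then for $r\in[s,t]$,

$$\langle\tilde Y_r\rangle^2+\tfrac12\mathbb E_r\int_r^t|\tilde Z|^2\le e^{2K(t-r)}\rho_t^2,\qquad \rho_r\le e^{K(t-r)}\rho_t+\varepsilon(s,t).$$

*Proof.* Since $|Y-\tilde Y|\le\varepsilon$, we have $\varepsilon|\tilde Y|\le\kappa$. By (5) and Young's inequality, $2|\tilde Y||\tilde f|\le2K\langle\tilde Y\rangle^2+\frac12|\tilde Z|^2$. Itô's formula for $e^{2Kr}\langle\tilde Y_r\rangle^2$ gives the first bound. The second follows because $\langle\cdot\rangle$ is 1-Lipschitz. ∎

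**Lemma 2.**

1. For every $R$ there is $h>0$ such that, if $t-s\le h$ and $\xi\in L^\infty(\mathcal F_t)$ is bounded by $R$, there is a solution on $[s,t]$ with $Y_t=\xi$. It satisfies
$$\|Y_s-\mathbb E_s\xi\|_\infty\le C_R\big(\sqrt{t-s}+\varepsilon(s,t)\big). \tag{6}$$
If $f=0$, $H=H(y)$, and $\xi$ depends only on the increments of $W$ in $[s,t]$, then $Y_s$ is deterministic.
2. On any interval, a solution is determined by its terminal value.
3. If a solution exists on $[s,T]$, the stability statement of Theorem A(1) holds on $[s,T]$.

*Proof.* Use the $\mathcal S^\infty\times\mathrm{BMO}$ norm and a corresponding norm for drivers:

$$\|(y,z)\|=\sup_r\|y_r\|_\infty+\sup_r\Big\|\mathbb E_r\int_r^t|z|^2\Big\|_\infty^{1/2},\qquad [g]=\sup_r\Big\|\mathbb E_r\int_r^t|g|\Big\|_\infty.$$

The BSDE with a given driver process $g$ has $y_r=\mathbb E_r(\xi+\int_r^tg)$. Itô's formula for $|y|^2$ then gives $\|(y,z)\|\le3(\|\xi\|_\infty+[g])$.

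Let $\theta=\sqrt{t-s}+\varepsilon(s,t)\le1/2$. On the ball of radius $B$, (5) and conditional Cauchy–Schwarz give

$$[\tilde f(y,z)]\le C_B\theta,\qquad[\tilde f(y,z)-\tilde f(y',z')]\le C_B\theta\,\|(y-y',z-z')\|.$$

For $B=3R+1$ and small $\theta$, the Picard map preserves this ball and contracts by a factor $1/2$. This gives existence and (6). In the last situation of part 1, all Picard iterates started from zero are adapted to the increments of $W$ after $s$. So $Y_s$ is deterministic.

For part 2, take two solutions bounded by $R$. On intervals shorter than a length determined by $R$, Lemma 1 puts both transformed pairs in a ball on which the Picard map contracts. They therefore agree, interval by interval.

For part 3, take $R=\sup\rho+1$. Divide $[s,T]$ into finitely many intervals on which the contraction works for $\boldsymbol\zeta$ and for $\boldsymbol\zeta^n$, $n$ large. Convergence of the flows gives $|\tilde f^n-\tilde f|\le o(1)(1+|y|+|z|^2)$. So the fixed points converge, interval by interval, and we transform back. ∎

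The estimates in part 3 are uniform over data with common bounds on $f,b,\sigma$ and $Y$.

## 3. Global existence

**Lemma 3.** Let $t_1>s_1\ge t_2>\cdots$. Suppose $|\eta_{t_n}-\eta_{s_n}|+b_n\ge c/\sqrt n$, where $c>0$ and $\sum b_n^2<\infty$. Then $\eta$ has a cascade.

*Proof.* The indices with $b_n>c/(2\sqrt n)$ have summable reciprocals, and hence density zero. The remaining indices $n_1<n_2<\cdots$ therefore satisfy $n_j\le Cj$. Their intervals form a cascade. ∎

**Proof of Theorem A(1).** Let $\rho_T=\|\langle\xi\rangle\|_\infty$. Choose $a>0$ so small that

$$a\big(1+2e^{KT}(\rho_T+2a)\big)\le\kappa.$$

Set $B_n=e^{KT}(\rho_T+2a\sqrt n)$. Then

$$\frac a{\sqrt n}(1+2B_n)\le\kappa\qquad\text{for all }n\ge1. \tag{7}$$

Define $t_0=T$ and $t_n=\min\{s\in[0,t_{n-1}]:\varepsilon(s,t_{n-1})\le a/\sqrt n\}$.

*This sequence reaches zero.* Otherwise, for every $n$ there is $s_n\in[t_n,t_{n-1})$ with $\|\phi_{s_n,t_{n-1}}-y\|_{C^3}=a/\sqrt n$. By (4),

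$$|S_{t_{n-1}}-S_{s_n}|+\omega(s_n,t_{n-1})\ge \frac a{C\sqrt n}.$$

The terms $\omega(s_n,t_{n-1})$ are summable, so Lemma 3 produces a cascade, contrary to assumption. Thus $t_M=0$ for some $M$.

*A priori bound.* Consider any solution on any interval $[s,T]$. We claim that

$$\rho_r\le e^{K(T-r)}(\rho_T+2a\sqrt n)\qquad\text{for }r\in[t_n,t_{n-1}]\cap[s,T]. \tag{8}$$

The solution is bounded, so by Lemma 1 there is $h>0$ such that $\rho_{r'}\le2\rho_r$ whenever $r-h\le r'\le r$. This $h$ may depend on the solution.

We induct on $n$, starting from $\rho_{t_{n-1}}\le e^{K(T-t_{n-1})}(\rho_T+2a\sqrt{n-1})$. Suppose (8) holds on $[r,t_{n-1}]$, and put $r_-=\max(r-h,t_n,s)$. Then $\rho\le2B_n$ on $[r_-,t_{n-1}]$. By (7), Lemma 1 applies on this whole interval. For $r'$ in it,

$$\rho_{r'}\le e^{K(T-r')}\big(\rho_T+2a\sqrt{n-1}\big)+\frac a{\sqrt n}\le e^{K(T-r')}\big(\rho_T+2a\sqrt n\big).$$

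Finitely many such steps prove (8).

Hence $\rho\le B_M$, independently of $s$. Finitely many applications of Lemma 2(1) now give a solution on $[0,T]$. Uniqueness and stability follow from the rest of Lemma 2. ∎

## 4. Blow-up

### A planar system

Let $J(y_1,y_2)=(-y_2,y_1)$ and $\Psi(y)=\cos y_1+2\cos y_2$. For $v\in\mathbb R^D$, set

$$G_v=J\nabla\Big(\sum_{i=1}^Dv_i\Psi^i\Big),$$

where $\Psi^i$ is the $i$-th power. Each $G_v$ is a function of $\Psi$ times $J\nabla\Psi$, and $J\nabla\Psi$ conserves $\Psi$. So these fields commute. Their time-one maps $\Phi_v$ satisfy

$$\Phi_{v+v'}=\Phi_v\circ\Phi_{v'},\qquad|\Phi_v(y)-y-G_v(y)|\le C|v|^2.$$

For a continuous path $\eta$ in $\mathbb R^D$, consider

$$dY=G_{d\eta}(Y)+Z\,dW. \tag{9}$$

Its flow is $\phi_{s,t}=\Phi_{\eta_s-\eta_t}$. The definition of solution and Lemmas 1 and 2 use only the flow, so they apply to (9). For $D=1$, equation (9) is (2).

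**Lemma 4.** There are $A,R_0>0$ such that the following holds for $R\ge R_0$. If $|v|=A/R$ and $y\in\mathbb R^2$, there is a centered two-valued random vector $V$ with

$$|\Phi_v(y+V)|^2\le\max(|y|^2-1,\ R^2).$$

Moreover, $|\Phi_v(y)-y|\le1$ whenever $|v|\le A/R$.

*Proof.* Let $e\in\mathbb R^2$ and $\hat v\in\mathbb R^D$ be unit vectors. The function $\Psi$ is nonconstant on every line, because its two cosines have different amplitudes. Hence

$$P(\ell)=\sum_i\hat v_i\Psi(y+\ell Je)^i$$

is nonconstant and almost periodic. It is therefore not monotone on any half-line. Since $e\cdot G_{\hat v}(y+\ell Je)=-P'(\ell)$, this quantity is negative at some $\ell_-<0$ and at some $\ell_+>0$.

These strict inequalities persist under small changes of $(e,\hat v,y\bmod2\pi)$, which ranges over a compact set. So there are constants $c_0,L>0$ such that we can always arrange

$$|\ell_\pm|\le L,\qquad e\cdot G_{\hat v}(y+\ell_\pm Je)\le-c_0.$$

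Now write $y=|y|e$ and $v=|v|\hat v$. Let $V$ take the values $\ell_\pm Je$, with mean zero. For small $|v|$ we have $\Phi_v(y+V)=y+V+w$, where $|w|\le1$ and $e\cdot w\le-c_0|v|/2$. Since $V\perp y$,

$$|\Phi_v(y+V)|^2\le|y|^2-c_0|v||y|+(L+1)^2.$$

Take $A=4(L+1)^2/c_0$. If $|y|\ge R/2$, the right side is at most $|y|^2-1$. If $|y|<R/2$, it is at most $R^2$ for large $R$. ∎

**Proposition 5.** Suppose $t_1>s_1\ge t_2>\cdots\downarrow\tau$, and $|\eta_{t_n}-\eta_{s_n}|\ge40A/\sqrt n$ for all large $n$. Put $T_j=t_{100\cdot4^j}$. Then there is $\xi$ with at most three values for which (9) has a solution on every $[s,T]$, $s>\tau$, and $|Y_{T_j}|\ge2^j$ a.s. for all large $j$.

*Proof.* Let $e_1,e_2,e_3$ be unit vectors forming an equilateral triangle. Call a triple $(a_1,a_2,a_3)$ of points *$j$-good* if $|a_i-5\cdot2^je_i|\le1$ for each $i$.

**Claim.** Let $j$ be large and let $(a_i)$ be $j$-good. There are a $(j+1)$-good triple $(a_i')$ and a random map $\Gamma_j:\{1,2,3\}\to\{1,2,3\}$ such that:

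- $\Gamma_j$ depends only on the increments of $W$ in $[T_{j+1},T_j]$;
- $\Gamma_j$ is constant with probability at least $1/10$;
- for each $i$, (9) has a solution on $[T_{j+1},T_j]$ with $Y_{T_j}=a_{\Gamma_j(i)}$ and $Y_{T_{j+1}}=a_i'$.

*Step 1: a discrete model.* Put $R=2^j$. Starting from $r_0=T_{j+1}$, let $r_{l+1}$ be the first time after $r_l$ at which $|\eta-\eta_{r_l}|=A/R$. Let $r_M$ be the last of these times strictly before $T_j$.

The interval $[T_{j+1},T_j]$ contains $300R^2$ of the intervals $[s_n,t_n]$, each with increment at least $2A/R$. Each corresponding $(s_n,t_n]$ must contain some $r_l$. Hence $M\ge100R^2$.

Fix $i$, and define a finite-valued Markov chain by

$$y_0=10Re_i,\qquad y_{l+1}=\Phi_{\eta_{r_{l+1}}-\eta_{r_l}}(y_l+V_l),\qquad 0\le l<M.$$

Here $V_l$ has the conditional law supplied by Lemma 4. We sample it using a uniform variable $U_l$ on $[0,1]$, and the $U_l$ are independent. Lemma 4 gives $|y_M|\le R$. Hence $y_*=\Phi_{\eta_{T_j}-\eta_{r_M}}(y_M)$ satisfies $|y_*|\le R+1$.

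The convex hull of $a_1,a_2,a_3$ contains the centered disc of radius $5R/2-1\ge2R$. For $R\ge4$, the point $(10y_*-a_1)/9$ lies in this disc. Thus $y_*$ is a convex combination of $a_1,a_2,a_3$ in which $a_1$ has weight at least $1/10$.

Use one more independent uniform variable $U_*$ to sample an index $\Gamma_j(i)$ with these weights, choosing the index 1 whenever $U_*\le1/10$. Use the same uniform variables for all three values of $i$. Then $\Gamma_j$ is constant on $\{U_*\le1/10\}$.

*Step 2: realization by a BSDE.* For small $h>0$, generate $U_l$ from the increment of one component of $W$ over $[r_l,r_l+h]$. Generate $U_*$ in the same way from $[T_j-h,T_j]$. These windows are disjoint.

Solve (9) backward from $Y_{T_j}=a_{\Gamma_j(i)}$. On the last window, apply Lemma 2(1) separately for each outcome of $(V_0,\dots,V_{M-1})$. It shows that $Y_{T_j-h}$ is a function of that outcome. By (6),

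$$Y_{T_j-h}=y_*+o(1)\quad\text{in }L^\infty\text{ as }h\to0.$$

In the gap before this window, take $Z=0$ and let $Y$ follow the flow. This process is adapted, because the outcome is known at time $r_{M-1}+h$.

Continue backward in the same way. Inductively, $Y_{r_l+h}$ is a function of $(V_0,\dots,V_l)$ and equals $y_l+V_l+o(1)$. Since $V_l$ is conditionally centered, Lemma 2(1) shows that $Y_{r_l}$ is a function of $(V_0,\dots,V_{l-1})$ and equals $y_l+o(1)$. Following the flow across the preceding gap continues the induction.

The number of windows does not depend on $h$. So for small $h$ the solution exists on $[T_{j+1},T_j]$, and its initial value $a_i'$ is deterministic and within distance 1 of $10Re_i$. This proves the claim.

*Step 3: joining the blocks.* Start with a $j_0$-good triple, $j_0$ large. The claim gives $j$-good triples $(a_i^j)$ and independent maps $\Gamma_j$ for all $j\ge j_0$.

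We use coupling from the past, as in [PW]. By Borel–Cantelli, infinitely many $\Gamma_j$ are constant almost surely. Therefore

$$I_j=\lim_{l\to\infty}\Gamma_j\circ\Gamma_{j+1}\circ\dots\circ\Gamma_l(1)$$

exists. It is $\mathcal F_{T_j}$-measurable, and $I_j=\Gamma_j(I_{j+1})$.

On $[T_{j+1},T_j]$, use the $i$-th solution of the claim on the event $\{I_{j+1}=i\}$. These solutions match at the endpoints, with $Y_{T_j}=a^j_{I_j}$. In particular, $|Y_{T_j}|\ge5\cdot2^j-1$. On $[T_{j_0},T]$, follow the flow with $Z=0$, and put $\xi=Y_T$. This variable takes at most three values. ∎

### Proof of Theorem A(2) and A(3)

Suppose $S$ has a cascade. For large $\lambda$, the path $\eta=\lambda S$ satisfies the hypothesis of Proposition 5.

The path $S$ solves an affine equation $dS=\mathcal A(S)\,d\boldsymbol\zeta$. Cut off $\mathcal A$ smoothly outside a neighbourhood of the range of $S$. On $\mathbb R^D\times\mathbb R^2$, define

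$$H_i(w,y)=-\big(\mathcal A_i(w),\ \lambda G_{\mathcal A_i(w)}(y)\big),\qquad i=1,\dots,d.$$

These fields are in $C_b^\infty$. Since the $G_v$ commute, the flow has the form $(w,y)\mapsto(w',\Phi_{\lambda(w'-w)}(y))$, where $w\mapsto w'$ is the flow of the first component. This holds for Lipschitz drivers, and then for $\boldsymbol\zeta$ by continuity.

Consequently, if $(Y,Z)$ is given by Proposition 5, then $((S,Y),(0,Z))$ solves (1) with $f=0$ and terminal value $(S_T,\xi)$. Lemma 2 gives uniqueness. It also shows that the approximating solutions converge in $L^\infty$ at each $T_j$, which gives their divergence. This proves part 2.

Now let $p\le4$. For $j\ge2$ we have $|\boldsymbol\zeta^j_{s,t}|^2\le C\omega(s,t)$. By Chen's relation,

$$|\zeta_t-\zeta_s|\le|S_t-S_s|\le C\big(|\zeta_t-\zeta_s|+\omega(s,t)^{1/2}\big).$$

By Lemma 3, $S$ has a cascade ending at $\tau$ exactly when $\zeta$ does. We can then use (9) directly with $\eta=\lambda\zeta$, so $k=2$ suffices. ∎

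## 5. Proof of Corollary B

**(1)** Let $\psi(x)=x^2/\log(e+1/x)$, an increasing function with $\psi(2x)\le C\psi(x)$. Let $M$ be a real continuous local martingale. The Dambis–Dubins–Schwarz theorem and Lévy's modulus of continuity give, almost surely,

$$\psi(|M_t-M_s|)\le C\big([M]_t-[M]_s\big)\qquad(0\le s\le t\le T),$$

with a random finite $C$. Add the components and the finite-variation part. We find that, almost surely, $\sum_n\psi(|\zeta_{t_n}-\zeta_{s_n}|)<\infty$ for every family of nonoverlapping intervals.

Since $\sum_n\psi(c/\sqrt n)=\infty$, there is no cascade. The Stratonovich lift is a geometric $p$-rough path for $2<p<3$ [FV, Ch. 14], so Theorem A applies.

**(2)** Let $\mathsf h<1/2$ be the Hurst index. Divide the block

$$\Big[\tau+\frac{T-\tau}{j+1},\ \tau+\frac{T-\tau}j\Big]$$

into $2\cdot4^j$ equal intervals. Each increment is Gaussian with standard deviation at least $cj^{-1}4^{-j\mathsf h}$. So its modulus is below $j2^{-j}$ with probability at most $Cj^22^{-j(1-2\mathsf h)}$, which is summable in $j$.

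By Markov's inequality and Borel–Cantelli, almost surely every late block contains $4^j$ intervals with increment at least $j2^{-j}$. List these intervals from right to left. Then $\sqrt n\,|\zeta_{t_n}-\zeta_{s_n}|\to\infty$, and Proposition 5 applies with $D=1$.

**(3)** Divide $(0,T]$, from right to left, into intervals with lengths proportional to $1/(n\log^2(n+1))$. On the $n$-th interval, let $\zeta$ be a symmetric tent of height $\log(n+1)/\sqrt n$, and put $\zeta_0=0$. This path is $\alpha$-Hölder for every $\alpha<1/2$, and Proposition 5 applies. ∎

## 6. Heat systems above exponent 1/4

We prove Theorem C(1). The idea is to estimate the rough integral at each fixed $x$. This gives bounds that are linear in $u$.

By Lyons' extension theorem we may lower $\alpha$ and assume $1/4<\alpha<1/3$. Set $\beta=\alpha+1/2$. Then

$$\tfrac12<\beta<1,\qquad\beta\le3\alpha,\qquad\alpha+\beta>1.$$

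Let $P_t=e^{t\Delta}$ and $[v]_*=\sup_{0<h\le1}h^{-\beta}\|P_hv-v\|_\infty$. Constants in this section depend only on $\alpha,B,F,H$ and $T$.

For a word $w=i_1\dots i_j$, put $H_w=(H_{i_1}\cdot\nabla_y)\cdots(H_{i_{j-1}}\cdot\nabla_y)H_{i_j}$. Define the Euler increments

$$\mathcal E^j_{s,t}(y)=\sum_{1\le|w|\le j}H_w(x,y)\,\boldsymbol\zeta^w_{s,t}.$$

Work on an interval $[t_0,t_0+\theta]$ with $\theta\le1$, and write $u_t=u(t)$. Set

$$L=\sup_t\|u_t\|_{C^1},\qquad M=\sup_{s<t}\frac{\|u_t-u_s-\mathcal E^2_{s,t}(u_s)\|_\infty}{|t-s|^\beta},\qquad\Lambda=1+L+\theta^\alpha M.$$

These quantities are finite because $\zeta$ is Lipschitz and $g\in C_b^2$.

**Step 1: the integral at fixed $x$.** Let $I_{s,t}(x)=\int_s^tH(x,u_r(x))\,d\zeta_r$. For $s<r<t$, Taylor's formula together with the Chen and shuffle relations gives the usual Euler consistency bound

$$\big|\mathcal E^3_{s,t}(y)-\mathcal E^3_{s,r}(y)-\mathcal E^3_{r,t}\big(y+\mathcal E^2_{s,r}(y)\big)\big|\le C|t-s|^{4\alpha}.$$

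The map $\mathcal E^3_{r,t}$ has Lipschitz constant at most $C|t-r|^\alpha$. Hence $\Xi_{s,t}=\mathcal E^3_{s,t}(u_s)$ satisfies

$$|\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}|\le C(1+M)|t-s|^{\alpha+\beta}.$$

Its Riemann sums converge to $I$. Since $\alpha+\beta>1$, the sewing lemma [FH, Lemma 4.2] gives a bound of the same form for $I_{s,t}-\Xi_{s,t}$. Thus $I_{s,t}=\mathcal E^2_{s,t}(u_s)+Q_{s,t}$, where

$$\|\mathcal E^2_{s,t}(u_s)\|_{C^1}\le C\Lambda|t-s|^\alpha,\qquad\|Q_{s,t}\|_\infty\le C\Lambda|t-s|^\beta. \tag{10}$$

Since $\beta=\alpha+1/2$, heat kernel smoothing yields

$$\|D^jP_{t-r}I_{r,t}\|_\infty\le C\Lambda(t-r)^{\beta-j/2},\qquad1\le j\le4. \tag{11}$$

**Step 2: the heat convolution.** Integration by parts gives

$$\mathcal J_{s,t}:=\int_s^tP_{t-r}H(\cdot,u_r)\,d\zeta_r=P_{t-s}I_{s,t}-\int_s^t\Delta P_{t-r}I_{r,t}\,dr.$$

From (10) and (11) we get

$$\|\mathcal J_{s,t}-I_{s,t}\|_\infty\le C\Lambda|t-s|^\beta,\qquad\|\mathcal J_{s,t}\|_{C^1}\le C\Lambda\theta^\alpha,\qquad[\mathcal J_{s,t}]_*\le C\Lambda.$$

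For the last bound, use $\|P_hv-v\|_\infty\le C\min(h^{1/2}\|Dv\|_\infty,\ h\|D^2v\|_\infty)$, together with

$$\min(h^{1/2}\ell^{\beta-1/2},h\ell^{\beta-1})\le h^\beta,\qquad\int_0^\infty\min(h^{1/2}\ell^{\beta-3/2},h\ell^{\beta-2})\,d\ell\le Ch^\beta.$$

Along the solution, $|F|\le C\Lambda$. So $\mathcal K_{s,t}=\int_s^tP_{t-r}F\,dr$ satisfies

$$\|\mathcal K_{s,t}\|_\infty\le C\Lambda|t-s|,\qquad\|\mathcal K_{s,t}\|_{C^1}\le C\Lambda\theta^{1/2},\qquad[\mathcal K_{s,t}]_*\le C\Lambda.$$

**Step 3: closing the estimate.** Let $N_0=1+\|u_{t_0}\|_{C^1}+[u_{t_0}]_*$. The mild equation is $u_t=P_{t-s}u_s+\mathcal J_{s,t}+\mathcal K_{s,t}$. Taking $s=t_0$ gives

$$L\le N_0+C\theta^\alpha\Lambda,\qquad\sup_t[u_t]_*\le N_0+C\Lambda.$$

For general $s$,

$$u_t-u_s-\mathcal E^2_{s,t}(u_s)=(P_{t-s}-1)u_s+(\mathcal J_{s,t}-I_{s,t})+Q_{s,t}+\mathcal K_{s,t}.$$

Hence $M\le N_0+C\Lambda$, and so $\Lambda\le3N_0+C\theta^\alpha\Lambda$.

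Fix $\theta$ with $C\theta^\alpha\le1/2$. This choice is independent of $N_0$, and it gives $\|u_t\|_{C^1}+[u_t]_*\le CN_0$ on the interval. Iterating proves the a priori bound.

**Step 4: convergence.** Let $u^n$ correspond to Lipschitz paths $\zeta^n$ as in the theorem. Fix $(t,x)$, and put $X_r=x+\sqrt2(W_r-W_{T-t})$. By the nonlinear Feynman–Kac formula, $Y_r^n=u^n(T-r,X_r)$ solves (1) on $[T-t,T]$. The data are $\xi=g(X_T)$, $f=F(X_r,y,z/\sqrt2)$, and the driver $-\zeta^n_{T-r}$.

These processes are uniformly bounded. By Lemma 2(3), every solution of the limiting BSDE on a terminal subinterval has the same bound. By Lemma 2(1), it extends to $[T-t,T]$. The stability estimates are uniform in $(t,x)$, so $u^n(t,x)=Y^n_{T-t}$ converges uniformly to $Y_{T-t}$. ∎

## 7. Heat systems below exponent 1/4

We prove Theorem C(2). Fix $0<\alpha<1/4$ and work on $\mathbb R/2\pi\mathbb Z$. Choose $\vartheta\in C_b^\infty(\mathbb C;\mathbb C)$ with $\vartheta(v)=v$ for $|v|\le1$. For real $w^1,w^2$ and complex $v$, consider

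$$\begin{aligned}
dw^1&=w^1_{xx}\,dt+\sin x\ \mathrm{Re}\big(e^{-iw^2}\vartheta(v)\big)\,d\zeta^1,\\
dw^2&=w^2_{xx}\,dt+\cos x\ \mathrm{Re}\big(e^{-iw^1}\vartheta(v)\big)\,d\zeta^2,\\
dv&=v_{xx}\,dt+e^{iw^2}d\zeta^1+e^{iw^1}d\zeta^2.
\end{aligned} \tag{12}$$

We activate the two components of the driver alternately. While only one is active and $|v|\le1$, the system is triangular:

$$\partial_tw=w_{xx},\qquad\partial_tv=v_{xx}+e^{iw}\dot\zeta,\qquad\partial_tz=z_{xx}+\chi\,\mathrm{Re}(e^{-iw}v)\,\dot\zeta. \tag{13}$$

Here $(w,z,\chi)$ is either $(w^1,w^2,\cos)$ or $(w^2,w^1,\sin)$. The next lemma shows that a large $w$ can produce a much larger $z$.

**Lemma 6.** There are $\epsilon>0$ and $R_0$ with the following property. Suppose

$$R:=\Big|\int\chi'w(0)\Big|\ge R_0,\qquad\|w(0)\|_2,\ \|z(0)\|_2\le R^{1+\epsilon},\qquad\|v(0)\|_\infty\le\tfrac12.$$

Put $\theta=1/\log R$. Then there are $N\ge R^2/100$ and $t_*\in[2\theta,3\theta]$ such that $\zeta_t=N^{-\alpha}\sin(N(t-\theta)^+)$ vanishes at $t_*$, and the solution of (13) satisfies

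$$R':=\Big|\int\chi z(t_*)\Big|\ge R^{1+\epsilon},\qquad\|w(t_*)\|_2,\ \|z(t_*)\|_2\le(R')^{1+\epsilon},$$

$$\sup_{t\le t_*}\|v(t)\|_\infty\le\|v(0)\|_\infty+5N^{-\alpha}.$$

*Proof.* Constants $C$ are independent of $\epsilon$ and $R$. We take $\epsilon$ small and then $R$ large. Write $O^*(R^m)$ for a quantity bounded by $R^{m+C\epsilon}$.

**Step 1: choosing the frequency.** By heat smoothing, all space-time derivatives of $w$ of order at most 8 are bounded on $[\theta,3\theta]$ by $R^{1+\epsilon}(\log R)^C$.

On this interval $|\int\chi w_x|=e^{-t}R$. By Cauchy–Schwarz, $\int\chi^2w_x^2\ge R^2/8$. The region $w_x^2<R^2/100$ contributes at most $R^2/16$. The remaining values of $w_x^2$ lie in $O(\log R)$ dyadic ranges. Hence there is $N$ with

$$\frac{R^2}{100}\le N\le R^{2+2\epsilon}(\log R)^C,\qquad\int_\theta^{2\theta}\!\!\int\chi^2\,\mathbf 1_{\{N\le w_x^2<2N\}}\ge R^{-2\epsilon}(\log R)^{-C}.$$

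Choose $t_*\in[2\theta,3\theta]$ with $N(t_*-\theta)\in2\pi\mathbb Z$. Put

$$\gamma=\frac{Nw_x^2}{N^2+w_x^4},\qquad\Gamma=\int_\theta^{t_*}\!\!\int\chi^2\gamma.$$

We have $0\le\gamma\le1/2$ everywhere, and $\gamma\ge2/5$ where $N\le w_x^2<2N$. Thus

$$R^{-2\epsilon}(\log R)^{-C}\le\Gamma\le1. \tag{14}$$

**Step 2: solving for $v$.** Put $a=N^{-\alpha}$, $s=t-\theta$ and $\mathcal L=\partial_t-\partial_x^2-2iw_x\partial_x$. Since $w$ solves the heat equation,

$$(\partial_t-\partial_x^2)\big(e^{iw\pm iNs}q\big)=e^{iw\pm iNs}\big((w_x^2\pm iN)q+\mathcal Lq\big).$$

Define

$$q_0^\pm=(w_x^2\pm iN)^{-1},\qquad q_{l+1}^\pm=-q_0^\pm\mathcal Lq_l^\pm\quad(l=0,1).$$

We have $N/R^2\ge1/100$, and the derivatives of $w_x/R$ are $O^*(1)$. So $q_0^\pm$ and its derivatives up to order 6 are $O^*(R^{-2})$. Each application of $\mathcal L$ costs a factor $O^*(R)$. Therefore

$$q_1^\pm=O^*(R^{-3}),\qquad q_2^\pm=O^*(R^{-4}),\qquad\mathcal Lq_2^\pm=O^*(R^{-3}).$$

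Set

$$V=\frac{aN}2\sum_\pm e^{iw\pm iNs}(q_0^\pm+q_1^\pm+q_2^\pm).$$

Then $|V|\le2a$. The correction terms telescope, so on $[\theta,t_*]$,

$$(\partial_t-\partial_x^2)V=e^{iw}\dot\zeta+a\,O^*(R^{-1}).$$

Duhamel's formula gives $v=V+E+a\,O^*(R^{-1})$, where $E(t)=P_{t-\theta}(v(\theta)-V(\theta))$. This proves the bound on $v$. It also gives $|E|\le1$ and

$$e^{-iw}v=aN\,\mathrm{Re}(e^{iNs}q_0^+)+e^{-iw}E+O^*(R^{-1}). \tag{15}$$

**Step 3: solving for $z$.** Insert (15) into Duhamel's formula for $z(t_*)$. Since $|\dot\zeta|=O^*(R^2)$, the last term of (15) contributes $O^*(R)$.

For the middle term, let $\mathcal G(t)=P_{t_*-t}[\chi\,\mathrm{Re}(e^{-iw}E)]$. Then

$$\|\mathcal G'(t)\|_\infty\le\frac C{t_*-t}+\frac C{t-\theta}+O^*(R),\qquad|\zeta_t|\le\min\big(1,N(t-\theta),N(t_*-t)\big).$$

Integrating by parts gives $\|\int_\theta^{t_*}\mathcal G\dot\zeta\,dt\|_\infty\le C\log N+O^*(R)=O^*(R)$.

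The first term of (15), multiplied by $\dot\zeta=aN\cos Ns$, equals

$$\tfrac12a^2N\gamma+\tfrac12a^2N^2\,\mathrm{Re}(e^{2iNs}q_0^+).$$

Both $P_{t_*-t}(\chi q_0^+)$ and its time derivative are $O^*(R^{-2})$. So one integration by parts shows that the oscillating part contributes $O^*(1)$.

Finally, $\|P_{t_*}z(0)\|_2=O^*(R)$. With $\mu=a^2N=N^{1-2\alpha}$, we conclude that

$$z(t_*)=\frac\mu2\int_\theta^{t_*}P_{t_*-t}(\chi\gamma)\,dt+O^*(R)\qquad\text{in }L^2. \tag{16}$$

**Step 4: amplification.** By (14), $\mu\Gamma\ge R^{2-4\alpha-3\epsilon}$. Since $\alpha<1/4$, we have $2-4\alpha>1$. So we can fix $\epsilon$ such that both $R^{1+\epsilon}$ and the error in (16) are $o(\mu\Gamma)$ as $R\to\infty$.

Test (16) against $\chi$ and use $P_t\chi=e^{-t}\chi$. This gives

$$R'\ge\mu\Gamma/4\ge R^{1+\epsilon}.$$

By Cauchy–Schwarz, $\gamma^2\le\gamma$ and (14),

$$\|z(t_*)\|_2\le\mu\Gamma^{1/2}\le4R'\Gamma^{-1/2}\le R'R^\epsilon(\log R)^C\le(R')^{1+\epsilon}.$$

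The last inequality holds because $(R')^\epsilon\ge R^{\epsilon+\epsilon^2}$. The bound for $w$ follows from $L^2$ contraction of the heat semigroup. ∎

**Proof of Theorem C(2).** Start (12) from $w^1=\pi^{-1}R_1\sin x$ and $w^2=v=0$, with $R_1$ large. Apply Lemma 6 repeatedly, activating $\zeta^2$ and $\zeta^1$ in turn. The derivative of each choice of $\chi$ is plus or minus the other. So the conclusion of each stage supplies the hypotheses on $w$ and $z$ for the next, and $R_{j+1}\ge R_j^{1+\epsilon}$.

For large $R_1$, the total increase of $\|v\|_\infty$ is at most $C\sum_jR_j^{-2\alpha}\le1/2$. So the hypothesis on $v$ persists, and the cutoff $\vartheta$ is never active. The total duration is

$$T_*\le\sum_j\frac3{\log R_j}<T.$$

Since $R_j\to\infty$, the solution is unbounded as $t\uparrow T_*$. Put $\zeta=0$ on $[T_*,T]$.

It remains to check the regularity of the driver. Within a stage, $\zeta$ moves along one coordinate axis and satisfies $|\zeta_t-\zeta_s|\le2|t-s|^\alpha$. Its iterated integrals there are $(\zeta_t-\zeta_s)^{\otimes j}/j!$. In particular, they vanish over a complete stage.

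By Chen's relation, the Lipschitz paths obtained by stopping after finitely many stages satisfy $|\boldsymbol\zeta^j_{s,t}|\le(4|t-s|^\alpha)^j$ for all $j$. Their lifts converge uniformly. By interpolation, they converge in $p$-variation for every $p>1/\alpha$. The limit is a geometric rough path with $\|\boldsymbol\zeta\|_\alpha\le4$. ∎
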